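\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,tikz}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\title{On the link Floer homology of $L$-space links with four or more components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HFLh}{\widehat{HFL}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\begin{document}

\begin{abstract}
For every $l\geq 4$ we construct two $l$-component $L$-space links in $S^3$ which have the same linking numbers and the same multi-variable Alexander polynomials of all sub-links, but different $HFL^-$ and different $\widehat{HFL}$. These data are known to determine $HFL^-$ when $l\leq 3$, so that bound is sharp. For $l=4$ we show that the failure is confined to one local configuration of the $H$-function. For $l\geq 5$ we show that the data do not even determine the Thurston norm.
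\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Knot and link Floer homology \cite{OSKnot,Ras,OSLinks} are multi-graded groups whose Euler characteristic is the Alexander polynomial. They usually contain more information than the polynomial; for instance, they detect the Thurston norm \cite{OSNorm}. This paper concerns a class of links for which one might hope that they contain no more.

We work over $\F=\mathbb{Z}/2\mathbb{Z}$, and $\F_{(d)}$ denotes a copy of $\F$ in homological degree $d$. Links lie in $S^3$, and their components are oriented and ordered.

\begin{defn}
A rational homology sphere $Y$ is an \emph{$L$-space} if $\dim\widehat{HF}(Y)=|H_1(Y)|$. A link is an \emph{$L$-space link} if every surgery on it with sufficiently large positive integer coefficients is an $L$-space.
\end{defn}

\begin{defn}
The \emph{Alexander data} of a link $L=L_1\sqcup\dots\sqcup L_l$ are the linking numbers $\lk(L_i,L_j)$, together with the symmetric multi-variable Alexander polynomial, up to sign, of every sub-link of $L$.
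\end{defn}

The groups $HFL^-(L,\s)$ and $\HFLh(L,\s)$ are indexed by points $\s$ of the lattice $\mathbb{H}(L)=\bigoplus_i\bigl(\mathbb{Z}+\frac12\lk(L_i,L\setminus L_i)\bigr)$. Ozsv\'ath and Szab\'o showed that the knot Floer homology of an $L$-space knot can be read from its Alexander polynomial \cite{OSLens}. For links there is the following result.

\begin{thm}[Dawra {\cite[Theorem 1.5]{Dawra}}; see also Gorsky--N\'emethi {\cite[Theorem 1.5.1]{GN}}]\label{thm:known}
The Alexander data of an $L$-space link with at most three components determine $HFL^-(L,\s)$ for all $\s$.
\end{thm}

Gorsky and N\'emethi proved the same for algebraic links with any number of components, and noted that the question is open for general $L$-space links. Later work treated finer invariants. The Alexander data determine $\HFLh$ for $L$-space links with two components \cite{BLiu}. They determine the full link Floer complex for plumbed $L$-space links \cite{BLZ} and for $L$-space links with two components \cite{CZZ}, because in those cases the complex is a free resolution of its homology. Hendricks, Stoffregen and Zemke \cite{HSZ} recently showed that the complex of the Borromean rings is not such a resolution. This rules out one method of proof, but it does not produce two links with the same data and different invariants. We produce such links, with the least possible number of components for $HFL^-$.

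\begin{thm}\label{thm:main}
For every $l\geq4$ there are non-split $l$-component $L$-space links $L$ and $L'$ with the same Alexander data, and a point $\s$, such that
\[HFL^-(L,\s)=0\qquad\text{and}\qquad HFL^-(L',\s)\neq0.\]
Moreover $\dim\HFLh(L,\s)<\dim\HFLh(L',\s)$. Consequently, the Alexander data determine $HFL^-$ for all $l$-component $L$-space links if and only if $l\leq3$.
\end{thm}

In each case $L'$ is obtained from $L$ by reversing the orientation of one component.

\begin{exmp}\label{ex:main}
Let $\sigma_i$ be the positive braid generators. Let $\rho=\sigma_2\sigma_1\sigma_3\sigma_2$ be the crossing of two ribbons with two strands each, and let $\Omega=(\sigma_1\sigma_2)^3$ be the full twist on the first three strands. Let $B$ be the closure of the $4$-braid
\[\rho^{-1}\rho^{-1}\rho\,\sigma_1^5\,\Omega,\]
and let $c$ be a circle around the first three strands at the end of this word, with $\lk(B,c)=3$. Let $K_1$ and $K_2$ be crossing circles for the first two ribbon crossings, so that $K_i$ surrounds four strands and $\lk(B,K_i)=0$. Put $\cL=B\sqcup c\sqcup K_1\sqcup K_2$, with $K_1,K_2$ oriented as in Section \ref{sec:five}, and let $\cL'$ be the result of reversing $K_2$. We will show that for $\s=(\frac92,\frac32,1,1)$,
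\[HFL^-(\cL,\s)=0\qquad\text{and}\qquad HFL^-(\cL',\s)\cong\F_{(0)}\oplus\F_{(1)}.\]
\end{exmp}

For four components we can say exactly how much of Theorem \ref{thm:known} survives. The Alexander data of an $L$-space link determine its $H$-function $H_L:\mathbb{H}(L)\to\mathbb{Z}_{\geq0}$, which is recalled in Section \ref{sec:chain}. For a set $S$ of components, let $e_S$ be the sum of the corresponding coordinate vectors.

\begin{thm}\label{thm:four}
Let $L$ be a $4$-component $L$-space link. The Alexander data determine $HFL^-(L,\s)$ unless
\[H_L(\s-e_S)-H_L(\s)=\begin{cases}1&\text{for all $S$ with }1\leq|S|\leq3,\\2&\text{for }|S|=4.\end{cases}\]
In this remaining case $HFL^-(L,\s)$ is either $0$ or $\F_{(d)}\oplus\F_{(d+1)}$, where $d=-2H_L(\s)$. Both possibilities occur among links with the same Alexander data.
\end{thm}

With one more component, the failure can be seen without Floer homology.

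\begin{thm}\label{thm:norm}
For every $l\geq5$ there are $l$-component $L$-space links $L$ and $L'$ with the same Alexander data, and a vector $\ab\in\mathbb{Z}^l_{\geq0}$, with the following property. The cohomology class taking the values $\ab$ on the oriented meridians has Thurston norm at most $2$ for $L$, and at least $4$ for $L'$.
\end{thm}

\begin{cor}\label{cor:ss}
For every $l\geq4$, the spectral sequence of Gorsky and N\'emethi \cite[Theorem 1.5.1]{GN} fails to collapse at its $E^2$ page for some $l$-component $L$-space link. Also, the $H$-function of an $L$-space link does not determine its full link Floer complex.
\end{cor}

We do not know whether the Alexander data determine $\HFLh$, or the full complex, for $L$-space links with three components.

The examples rest on a contrast between two invariants. Alexander polynomials cannot see the orientation of a component which bounds a punctured torus in the complement of the others. The kernel of a triple cup product can see it. We build a five component link in which one choice of orientations bounds a planar surface, and use the cup product to show that another choice does not. In this link, one component plays no part in the resulting difference between Floer groups. We remove it from the count by doubling it and joining it to another component with bands.

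Section \ref{sec:homological} contains the algebra of cubes of chain complexes that we need. Section \ref{sec:chain} recalls the link Floer complex and proves several comparison lemmas. In Section \ref{sec:five} we construct the five component link and prove Theorem \ref{thm:norm}. The remaining results are proved in Section \ref{sec:proof}.

\section{Homological Preliminaries}\label{sec:homological}

The following is a version of the basic short exact cubes of \cite[Section 2]{Dawra}.

\begin{defn}
Let $I$ be a nonempty finite set, and let $C_\emptyset$ be a graded chain complex over $\F$ with a preferred basis. For each $i\in I$, let $C_i$ be a subcomplex spanned by part of that basis. Put $C_S=\bigcap_{i\in S}C_i$ for $S\subset I$. We call $C$ a \textbf{basic cube} if:
\begin{enumerate}
\item $H_*(C_\emptyset)\cong\F[U]$, where $U$ has degree $-2$;
\item each map $H_*(C_S)\to H_*(C_\emptyset)$ is injective, with image $U^{r(S)}\F[U]$ for some $r(S)$;
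\item $r(S\cup\{i\})-r(S)\in\{0,1\}$ for all $S$ and $i$.
\end{enumerate}
We write $\overline{C}=C_\emptyset/\sum_iC_i$, and let $d$ be the top degree of $H_*(C_\emptyset)$. The cube is \textbf{exceptional} if $|I|=4$, $r(I)=2$, and $r(S)=1$ whenever $1\leq|S|\leq3$.
\end{defn}

For $a\geq0$, let $\Sigma_a$ be the simplicial complex $\{S\subset I: r(S)\leq a\}$. By convention, the complex $\{\emptyset\}$ has reduced homology $\F$ in degree $-1$. The next lemma restates the spectral sequence of \cite{GN}.

\begin{lem}\label{lem:ss}
There is a spectral sequence converging to $H_*(\overline{C})$ in which $E^2_{p,a}=\widetilde{H}_{p-1}(\Sigma_a;\F)$ lies in degree $d-2a+p$. Its only possible higher differentials are $d_{2j+1}:E_{p,a}\to E_{p-2j-1,\,a-j}$ for $j\geq1$.
\end{lem}
\begin{proof}
The complex $\overline{C}$ is quasi-isomorphic to the iterated mapping cone of the inclusions, whose underlying group is $\bigoplus_SC_S$ with $C_S$ shifted up by $|S|$. Filter the cone by $p=|S|$. In degree $d-2a$, the group $H_*(C_S)$ is $\F$ if $S\in\Sigma_a$ and is zero otherwise, and $d_1$ is the simplicial boundary map. The differential $d_k$ lowers $p$ by $k$ and lowers the total degree by $1$. So it vanishes for even $k$, and has the stated form for odd $k$.
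\end{proof}

\begin{prop}\label{prop:cube}
Let $C$ be a basic cube with $|I|\leq4$. If $C$ is not exceptional, the spectral sequence collapses at $E^2$, so $r$ and $d$ determine $H_*(\overline{C})$. If $C$ is exceptional, $H_*(\overline{C})$ is either $0$ or $\F_{(d)}\oplus\F_{(d+1)}$.
\end{prop}
\begin{proof}
Each $\Sigma_a$ is either the whole simplex on $I$ or part of its boundary, so $E^2_{p,a}=0$ for $p\geq|I|$. A nonzero higher differential must therefore be $d_3:E_{3,a}\to E_{0,a-1}$, with $|I|=4$. Its source is nonzero only if $\Sigma_a$ is the boundary of the tetrahedron. Its target is nonzero only if $\Sigma_{a-1}=\{\emptyset\}$, and this forces $a=1$ because $r(\{i\})\leq1$. Together these conditions say that $C$ is exceptional. In that case the $E^2$ page consists of $E^2_{0,0}=\F_{(d)}$ and $E^2_{3,1}=\F_{(d+1)}$.
\end{proof}

\begin{rem}
The cube with $r(S)=|S|$, considered in \cite[Remark 2.8]{Dawra}, is not exceptional. So it does not in fact cause any ambiguity.
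\end{rem}

\begin{lem}\label{lem:compare}
Let $C$ and $C^*$ be basic cubes indexed by the same set $I$, with functions $r$ and $r^*$. Let $f:C_\emptyset\to C^*_\emptyset$ be a degree preserving quasi-isomorphism with $f(C_i)\subset C^*_i$ for all $i$. Suppose that $C$ is exceptional and that $r^*(\{i\})=1$ for all $i$.
\begin{enumerate}
\item If $\overline{C}$ is acyclic, then $C^*$ is exceptional.
\item If $C^*$ is exceptional, then $f$ induces an isomorphism $H_*(\overline{C})\cong H_*(\overline{C^*})$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $f(C_S)\subset C^*_S$, we have $r^*\leq r$. Hence $r^*(S)=1$ for $1\leq|S|\leq3$, and $r^*(I)$ is $1$ or $2$.

If $r^*(I)=1$, the $E^2$ page for $C^*$ consists only of $E^2_{0,0}$. Then $H_*(C^*_\emptyset)\to H_*(\overline{C^*})$ is nonzero. Its composite with the isomorphism $f_*$ factors through $H_*(\overline{C})$, so $\overline{C}$ is not acyclic. This proves (1).

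If $r^*(I)=2$, then $r^*=r$. So $f$ is a quasi-isomorphism on every $C_S$, and therefore on the iterated cone. This proves (2).
\end{proof}

\section{The Chain Complex}\label{sec:chain}

The complex $CF^-(L)$ of \cite{OSLinks} is free over $\F[U_1,\dots,U_l]$, and its homology is $\F[U]$ with top degree $0$. Each generator has an Alexander grading $A\in\mathbb{H}(L)$, and $U_i$ lowers $A_i$ by one. The monomials with $A\leq\s$ span a subcomplex $A^-_\s(L)$, and $HFL^-(L,\s)$ is the homology of
\[CFL^-(L,\s)=A^-_\s\Big/\sum_iA^-_{\s-e_i}.\]
We allow coordinates of $\s$ to be $\infty$. After cancelling differentials, we may assume that the generators form a basis of $\HFLh(L)$. Their Alexander gradings then make up the set
\[\supp(L)=\{\s:\HFLh(L,\s)\neq0\}.\]
In particular, $A^-_\s=A^-_{\s+\infty e_i}$ if every $\tb\in\supp(L)$ has $t_i\leq s_i$.

We use the following known results.

\medskip\noindent\textbf{(F1)} \cite{OSLinks,MO} If $s_j=\infty$, then $A^-_\s(L)$ is quasi-isomorphic to the complex $A^-(L\setminus L_j)$ at the point with coordinates $s_i-\frac12\lk(L_i,L_j)$. If $s_j$ is sufficiently negative, the same holds, up to a shift in degree, at the point with coordinates $s_i+\frac12\lk(L_i,L_j)$. Both identifications respect the inclusions in the other coordinates.

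\medskip\noindent\textbf{(F2)} \cite[Section 2.2]{GN}, \cite[Sections 3 and 4]{Dawra}, \cite{YLiu} Let $L$ be an $L$-space link. Then $H_*(A^-_\s)$ injects into $\F[U]$ with image $U^{H_L(\s)}\F[U]$, and $H_L(\s-e_i)-H_L(\s)\in\{0,1\}$. Every sub-link of $L$ is an $L$-space link, and the Alexander data determine $H_L$. For an $L$-space knot of genus $g$, we have $H(s)>0$ exactly when $s<g$ \cite{OSLens}.

\medskip\noindent\textbf{(F3)} \cite{GLM} Let $J\sqcup K$ be a two component $L$-space link with $\lk(J,K)=0$ and $K$ unknotted. Let $J_1$ be the image of $J$ after $+1$ surgery on $K$. Then $H_{J\sqcup K}(s,0)=H_{J_1}(s)$.

\medskip\noindent\textbf{(F4)} \cite[Theorem 1.1]{OSNorm} Suppose that no component of $L$ bounds a disc in the complement of the others. Let $\varphi\in H^1(S^3\setminus L)$ take the values $\ab$ on the oriented meridians, and let $x$ be the Thurston norm. Then
\[2\max_{\s\in\supp(L)}\ab\cdot\s=x(\varphi)+\sum_i|a_i|.\]

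For an $L$-space link $L$ and a set $I$ of its components, (F2) shows that the complexes $A^-_{\s-e_S}(L)$ with $S\subset I$ form a basic cube. We denote it by $C(L,\s,I)$. It has $d=-2H_L(\s)$ and $r(S)=H_L(\s-e_S)-H_L(\s)$. When $I$ contains every component, its quotient is $CFL^-(L,\s)$.

\begin{lem}[compare {\cite[Lemma 3.10]{Dawra}}]\label{lem:support}
If $HFL^-(L,\s)\neq0$, then $\s\leq\tb$ for some $\tb\in\supp(L)$. For any $\ab\geq0$, the maximum of $\ab\cdot\s$ over $\supp(L)$ is attained at a point where $HFL^-(L,\s)\cong\HFLh(L,\s)$.
\end{lem}
\begin{proof}
The complex $CFL^-(L,\s)$ has one basis element for each generator with $A\geq\s$. This gives the first claim. For the second, choose a maximizing point which is also maximal in the partial order on $\supp(L)$.
\end{proof}

\begin{lem}\label{lem:stable}
Fix $\s$ and $i\neq j$, and put $\ell=\lk(L_i,L_j)$. The inclusion $A^-_\s\subset A^-_{\s+\infty e_i}$ is a quasi-isomorphism in each of the following cases.
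\begin{enumerate}
\item Every $\tb\in\supp(L)$ with $t_i>s_i$ has $t_j\leq s_j$, and every $\tb\in\supp(L\setminus L_j)$ has $t_i\leq s_i-\ell/2$.
\item Every $\tb\in\supp(L)$ with $t_i>s_i$ has $t_j\geq s_j$, and every $\tb\in\supp(L\setminus L_j)$ has $t_i\leq s_i+\ell/2$.
\end{enumerate}
\end{lem}
\begin{proof}
The quotient $A^-_{\s+\infty e_i}/A^-_\s$ involves only generators with $A_i>s_i$. In case (1), it is unchanged when $s_j$ is replaced by $\infty$. In case (2), multiplication by $U_j^m$ identifies it with the same quotient at $\s-me_j$, for any $m\geq0$. In both cases (F1) identifies its homology with that of the corresponding quotient for $L\setminus L_j$. That quotient is zero by the second hypothesis.
\end{proof}

The next lemma is a multi-filtered form of the saddle move argument of Sarkar \cite{Sarkar}; see also \cite[Chapter 8]{OSS}.

\begin{lem}\label{lem:band}
Suppose that $L^\#$ is obtained from $L$ by an oriented band move which joins $L_1$ to $L_2$. Then there is a degree preserving quasi-isomorphism $CF^-(L)\to CF^-(L^\#)$ which, for every $\s$, carries $A^-_\s(L)$ into $A^-_{(s_1+s_2,s_3,\dots,s_l)}(L^\#)$.
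\end{lem}
\begin{proof}
Grid diagrams compute the filtered chain homotopy type of $CF^-$ \cite{MOS,MOST}. As in \cite{Sarkar,OSS}, choose $n\times n$ grids for $L$ and $L^\#$ with the same $O$ markings, whose sets $\mathbb{X}$ and $\mathbb{X}^\#$ of $X$ markings differ only by occupying the two diagonals of one $2\times2$ block. The two graded complexes are then equal, and we compare their filtrations.

For point sets $P$ and $Q$, let $\mathcal{J}(P,Q)$ be half the number of pairs in $P\times Q$ of which one point is strictly north-east of the other. Extend $\mathcal J$ bilinearly. If $L_i$ has $n_i$ markings of each kind, a generator $\mathbf{x}$ has
\[A_i(\mathbf{x})=\mathcal{J}\bigl(\mathbf{x}-\tfrac12(\mathbb{X}+\mathbb{O}),\,\mathbb{X}_i-\mathbb{O}_i\bigr)-\tfrac{n_i-1}2,\qquad \sum_iA_i(\mathbf{x})=\tfrac12\bigl(M_{\mathbb{O}}(\mathbf{x})-M_{\mathbb{X}}(\mathbf{x})\bigr)-\tfrac{n-l}2,\]
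where $M_{\mathbb{X}}(\mathbf{x})=\mathcal{J}(\mathbf{x}-\mathbb{X},\mathbf{x}-\mathbb{X})+1$, and likewise for $\mathbb{O}$.

For $i\geq3$, the projection of $L_i$ misses the block, so its winding number $\pm\mathcal{J}(\,\cdot\,,\mathbb{X}_i-\mathbb{O}_i)$ is constant there. Hence $A_i$ is the same in both grids. Moving the two markings to the increasing diagonal raises $\mathcal{J}(\mathbb{X},\mathbb{X})$ by $1$. It raises $\mathcal{J}(\mathbf{x},\mathbb{X})$ by $1$ if $\mathbf{x}$ contains the centre of the block, and by $0$ otherwise. So $M_{\mathbb{X}^\#}(\mathbf{x})-M_{\mathbb{X}}(\mathbf{x})=\pm1$. Since $L^\#$ has $l-1$ components, the grading of the joined component is $A_1+A_2$ or $A_1+A_2-1$. The identity map therefore has the required property.
\end{proof}

We end the section with two lemmas that we use to check the hypotheses of Theorem \ref{thm:main}.

\begin{lem}\label{lem:reverse}
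Suppose that a component $K$ of $L$ bounds a once-punctured torus in the complement of the other components. Then reversing $K$ does not change the Alexander data.
\end{lem}
\begin{proof}
All linking numbers with $K$ vanish. Let $\Delta$ be the polynomial of a sub-link which properly contains $K$, and let $u$ be the variable of $K$. The Alexander norm is at most the Thurston norm \cite{McM}, so $\Delta$ has breadth at most $1$ in $u$. By the Torres formula \cite{Torres}, $\Delta$ vanishes at $u=1$. Thus $\Delta=(u^{1/2}-u^{-1/2})g$, with $g$ independent of $u$. Replacing $u$ by $u^{-1}$ changes only its sign. The polynomials of the other sub-links do not change.
\end{proof}

\begin{lem}[see \cite{YLiu}]\label{lem:Lspace}
Suppose that $L$ has an integral framing with positive definite linking matrix, such that surgery on every sub-link with this framing is an $L$-space. Then $L$ is an $L$-space link.
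\end{lem}
\begin{proof}
Raise the framing of $L_i$ by one. For a sub-link containing $L_i$, the new determinant is the sum of the old determinant and the determinant with $L_i$ deleted. Both are positive, so the new surgery is an $L$-space by \cite[Proposition 2.1]{OSLens}. The hypothesis therefore persists, and we may repeat.
\end{proof}

\section{A five component link}\label{sec:five}

Let $J$ be the closure of the $2$-braid $\sigma_1^{-1}\sigma_1^{-1}\sigma_1$. Let $S$ be a $2$-sphere which passes through the three crossings and separates the two Seifert circles. It meets $J$ in two points of opposite sign at each crossing. Let $D_i\subset S$ be a small disc containing the two points at the $i$th crossing, and let $K_i=\partial D_i$. For $i=1,2$, a $+1$ surgery on $K_i$ makes the $i$th crossing positive. We denote by $P$ the pair of pants $S\setminus\operatorname{int}(D_1\cup D_2\cup D_3)$.

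Add a third strand $b$, so that $J\sqcup b$ is the closure of $\sigma_1^{-1}\sigma_1^{-1}\sigma_1\sigma_2^2$, and let $c$ be the braid axis. Orient $c$ to link the braid positively. We will use three links with the same exterior $E$:
\begin{itemize}
\item $M_0=J\sqcup b\sqcup c\sqcup K_1\sqcup K_2$;
\item $M$, obtained from $M_0$ by a left-handed full twist along $b$;
\item $N$, obtained from $M_0$ by a right-handed full twist along $c$, which appends $\Omega$ to the braid.
\end{itemize}
In $N$ \emph{we reverse the orientation of $b$}, so that $\lk(J,b)=-3$, $\lk(J,c)=2$ and $\lk(b,c)=-1$. The orientations of $K_1$ and $K_2$ are fixed in Lemma \ref{lem:surface}. For $l\geq5$, let $N_l$ be $N$ together with $l-5$ small meridians of $J$. A prime will always indicate that $K_2$ has been reversed.

In $N$, the knot $J$ is trivial, and $+1$ surgery on $K_1$ or $K_2$ turns it into a trefoil. So no sphere separates $K_i$ from $J$. Every other component links $J$. Hence any sub-link of $N_l$ which properly contains $J$ is non-split, and (F4) applies to it.

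\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.15,thick,over/.style={preaction={draw=white,line width=5pt}}]
\begin{scope}
\draw (0,0) ellipse (1.1 and 0.8);
\draw[over] (0.85,0) circle (0.55);
\draw[over] (20:1.1 and 0.8) arc (20:65:1.1 and 0.8);
\fill (-0.5,0) circle (1.3pt) (0.55,0) circle (1.3pt);
\node at (-1.3,0) {$c$};\node at (1.6,0) {$b$};
\node at (0.1,-1.2) {(a) in $M_0$};
\end{scope}
\begin{scope}[xshift=4.2cm]
\draw (-0.45,0) circle (0.65);
\draw[over] (0.45,0) circle (0.65);
\draw[over] (-0.45,0) ++(20:0.65) arc (20:72:0.65);
\fill (-0.6,0) circle (1.3pt) (0.6,0) circle (1.3pt);
\node at (-1.3,0) {$c$};\node at (1.3,0) {$b$};
\node at (0,-1.2) {(b) in $M$};
\end{scope}
\begin{scope}[xshift=8cm]
\draw plot[domain=0:360,samples=121] ({1.1*cos(\x)},{-0.5*sin(2*\x)});
\draw[over] plot[domain=72:108,samples=19] ({1.1*cos(\x)},{-0.5*sin(2*\x)});
\fill (-0.7,0) circle (1.3pt) (0.7,0) circle (1.3pt);
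\node at (0,-1.2) {(c) the curve $K_3$};
\end{scope}
\end{tikzpicture}
\caption{Views from above, with the braid running upwards out of the page. The dots $p_1$ (left) and $p_2$ (right) are the strands of $J$. In (a) and (b), both curves run counterclockwise.}
\label{fig:clasp}
\end{figure}

\begin{lem}\label{lem:picture}
In $M$, the curves $b$ and $c$ are meridians of the two strands of $J$, clasped as in Figure \ref{fig:clasp}(b).
\end{lem}
\begin{proof}
In $M_0$, put $c$ at the level of the factor $\sigma_2^2$. The rest of $b$ has no crossings, and shrinks to a small loop around $c$. This gives Figure \ref{fig:clasp}(a). The curve $b$ bounds a horizontal disc, which $J$ meets at $p_2$ and which $c$ meets to the right of $p_2$.

Perform the left-handed twist about the vertical line through $p_2$. This does not move $J$. As $c$ rises through the disc, it now runs once clockwise around $p_2$. The first half of this circuit doubles back along the preceding arc of $c$, below the disc. The second half is retraced by the following arc of $c$, above the disc. Pulling in these two folds gives Figure \ref{fig:clasp}(b).
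\end{proof}

\begin{lem}\label{lem:surface}
For suitable orientations of $K_1$ and $K_2$, the cycle $c-b+K_1+K_2$ in $M$ bounds a four-holed sphere $F$ which is disjoint from $J$.
\end{lem}
\begin{proof}
Near the third crossing, take positively oriented coordinates $(\zeta,\tau)$ with $\zeta\in\mathbb{C}$ and $|\zeta|,|\tau|\leq1$. Choose them so that $J$ is $\zeta=\pm\frac12e^{i\pi(\tau-1)/2}$, the sphere $S$ is $\operatorname{Re}\zeta=0$, and $D_3$ is the disc of radius $R=\frac34$ about the origin. Multiplying $\zeta$ by $e^{-i\pi(\tau-1)/2}$ makes the strands vertical. It takes $K_3$ to the curve
\[\zeta=R\cos\phi\;e^{-i\pi\tau/2},\qquad\tau=R\sin\phi.\]
Seen from above, this is a figure eight with one strand of $J$ in each lobe. At its double point, the upper branch has direction $e^{5\pi i/8}$ and the lower branch has direction $e^{3\pi i/8}$. So the crossing is negative, as in Figure \ref{fig:clasp}(c), and the left lobe runs counterclockwise.

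Inserting a second negative crossing beside the first gives $c\sqcup-b$ in Figure \ref{fig:clasp}(b). This is an oriented band move. Sliding the band into the first crossing, we may take its core to be the segment $\zeta=0$, $|\tau|\leq R$. This segment is a diameter of $D_3$ which misses $J$. So the band meets $P$ only along its attaching arcs, and we let $F$ be the union of $P$ and the band. It is connected and orientable, with Euler characteristic $-2$ and four boundary circles. Orient $K_1$ and $K_2$ as parts of its boundary.
\end{proof}

From now on, slopes on $\partial E$ are measured with the meridians $\mu$ and longitudes $\lambda$ of $M$. In $M$, the linking numbers among $J$, $b$ and $c$ all equal $1$. Following the two twists, we find that the meridians of $b$ and $c$ in $N$ have slopes $-1$ and $-2$. As oriented classes in $H_1(E)$ they are
\begin{equation}\label{eq:meridians}
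\lambda_b-\mu_b=\mu_J-\mu_b+\mu_c\qquad\text{and}\qquad 2\mu_c-\lambda_c=-\mu_J-\mu_b+2\mu_c.
\end{equation}
The other three meridians are the same in $N$ and $M$.

\begin{lem}\label{lem:NL}
$N_l$ and $N_l'$ are $L$-space links with the same Alexander data.
\end{lem}
\begin{proof}
Tubing $D_2$ along an arc of $J$ gives a punctured torus, so Lemma \ref{lem:reverse} applies.

Give $J,b,c,K_1,K_2\subset N$ the framings $n+5,2,1,1,1$, where $n\geq1$. These are the slopes $n,\infty,\infty,1,1$. The linking matrix is
\[\begin{pmatrix}n+5&-3&2\\-3&2&-1\\2&-1&1\end{pmatrix}\oplus\begin{pmatrix}1&0\\0&1\end{pmatrix},\]
which is positive definite with determinant $n$.

A sub-link that omits $J$ is a split union of unknots and possibly a Hopf link, and its surgery is $S^3$ or $\mathbb{RP}^3$. Now take a sub-link which contains $J$ and $k$ of the curves $K_1,K_2$. The surgeries on those curves turn $J\subset M$ into the torus knot $T(2,2k-1)$. By Lemma \ref{lem:picture}, the resulting manifold is as follows:
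\[\begin{array}{lll}
\text{sub-link contains}&\text{slopes on }(b,c)&\text{manifold}\\\hline
b\text{ and }c&(\infty,\infty)&S^3_{n}(T(2,2k-1))\\
c\text{ only}&(-1,\infty)&S^3_{n+1}(T(2,2k-1))\\
b\text{ only}&(\infty,-2)&S^3_{n+1/2}(T(2,2k-1))\\
\text{neither}&(-1,-2)&S^3_{n+5}(T(2,2k+1)).
\end{array}\]
The last line is read directly from the braid for $N$. All of these are $L$-spaces, because $k\leq2$, and surgery on $T(2,3)$ or $T(2,5)$ is an $L$-space when the slope is at least $1$ or $3$ respectively.

For $N_l$, take $n=l-4$ and give the extra meridians framing $1$. Blowing one of them down lowers $n$ by one. Lemma \ref{lem:Lspace} completes the proof.
\end{proof}

Let $\xi_J,\xi_b,\xi_c,\kappa_1,\kappa_2\in H^1(E)$ be dual to the meridians of $M$. Put
\[h=\xi_c-\xi_b+\kappa_1+\kappa_2\qquad\text{and}\qquad h'=\xi_c-\xi_b+\kappa_1-\kappa_2.\]
The class $h$ is dual to $F$. Both classes vanish on the boundary torus of $J$. On the other four tori they are primitive, with kernels of slopes $1,1,0,0$. They agree on the tori of $b$, $c$ and $K_1$, and are opposite on the torus of $K_2$.

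Let $Z$ be the filling of $E$ with slopes $1,1,1,0,0$. Then $h,h',\kappa_1,\kappa_2$ all extend to $Z$.

\begin{lem}\label{lem:cup}
Any class in $H^1(Z;\mathbb{Q})$ which is dual to an embedded sphere is a multiple of $h$.
\end{lem}
\begin{proof}
Blow down $b$. This presents $Z$ as $0$-surgery on a four component link with vanishing linking numbers, and does not change the sub-link $J\sqcup K_1\sqcup K_2$. So $H^1(Z;\mathbb{Q})$ has dimension $4$.

Let $G$ be the Seifert surface of $J$ made of two discs, on opposite sides of $S$, and three bands. It has genus one and misses $K_1\sqcup K_2$. Let $g_i\subset G$ be the loop through the $i$th band and the third band. Then $g_1,g_2$ is a basis of $H_1(G)$, and $\kappa_i(g_j)=\pm\delta_{ij}$. Tube $G$ along the fourth component to make it disjoint from that component, and cap it off in $Z$. The tubes bound solid tubes which miss $K_1\sqcup K_2$, so $\kappa_1\cup\kappa_2$ evaluates to $\pm1$ on the resulting closed surface.

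The triple cup product is therefore a nonzero alternating $3$-form on a $4$-dimensional space. Such a form has a $1$-dimensional kernel. A class dual to a sphere lies in the kernel, because the sphere has no first cohomology. Finally, $h$ is such a class, since $F$ caps off to a sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
We take $L=N_l$ and $L'=N_l'$. Restrict $h$ and $h'$ to their common exterior, which lies in $E\subset Z$. Both classes vanish on the additional boundary tori. By \eqref{eq:meridians}, the values of $h$ on the meridians of $N_l$, and those of $h'$ on the meridians of $N_l'$, are both
\[\ab=(0,2,3,1,1,0,\dots,0).\]
The surface $F$ shows that $x(h)\leq2$.

Let $F'$ be a norm minimizing surface dual to $h'$. Cap off its inessential boundary curves, and join oppositely oriented pairs of boundary curves by annuli. Neither operation increases its complexity. We may thus assume that $\partial F'$ consists of one curve on each of the tori of $b,c,K_1,K_2$.

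Suppose that some component of $F'$ with nonempty boundary is planar. It caps off to a sphere in $Z$. The class dual to this sphere agrees with $h'$ on the tori that the component meets, and vanishes on the others. By Lemma \ref{lem:cup} it is a nonzero multiple of $h$. So the component meets all four tori, and $h'$ is the same multiple of $h$ on each of them. This is false.

Hence every component with boundary has positive genus. Its complexity is then at least the number of its boundary circles, and $x(h')\geq4$.
\end{proof}

We now locate the difference between $N$ and $N'$ inside the link Floer complex. Coordinates are listed in the order $J,b,c,K_1,K_2$.

\begin{lem}\label{lem:bounds}
Every $\tb$ in $\supp(N)$ or $\supp(N')$ satisfies
\[t_b+t_c\leq\tfrac32,\qquad t_b+2t_c\leq2,\qquad t_{K_1}\leq1,\qquad t_{K_2}\leq1,\qquad t_J\leq\tfrac92.\]
On $\supp(N\setminus c)$ we have $t_b\le\frac32$, and on $\supp(N\setminus b)$ we have $t_c\le1$.
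\end{lem}
\begin{proof}
In $M$, each of $b,c,K_1,K_2$ bounds a disc which the rest of the link meets twice. So $\xi_b,\xi_c,\kappa_1,\kappa_2$ have norm at most $1$. The surface $G$ meets $b$ and $c$ once each, so $x(\xi_J)\leq3$ and $x(\xi_J+3\xi_b+2\xi_c)\leq8$. By \eqref{eq:meridians}, the classes $-\xi_b$, $\xi_c$ and $\xi_J+3\xi_b+2\xi_c$ take the values $(0,1,1,0,0)$, $(0,1,2,0,0)$ and $(1,0,0,0,0)$ on the meridians of $N$. The first five bounds now follow from (F4).

Since $\Omega=\sigma_1^2\cdot\sigma_2\sigma_1^2\sigma_2$, the curve $b$ bounds a disc in $N\setminus c$ which the rest of that link meets three times. In $N\setminus b$, the axis $c$ bounds a disc which is met twice. Apply (F4) again.
\end{proof}

\begin{prop}\label{prop:source}
Let $\s_0=(-\frac12,1,\frac12,1,1)$ and $I=\{b,c,K_1,K_2\}$. Then $H_N(\s_0)=0$, and the cubes $C(N,\s_0,I)$ and $C(N',\s_0,I)$ are exceptional. The quotient of the first is acyclic, and the quotient of the second has homology $\F_{(0)}\oplus\F_{(1)}$.
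\end{prop}
\begin{proof}
Let $\s(u)=(u,1,\frac12,1,1)$. Write $Q(u)$ and $Q'(u)$ for the quotients of the cubes $C(N,\s(u),I)$ and $C(N',\s(u),I)$. There are short exact sequences
\[0\to Q(u-1)\to Q(u)\to CFL^-(N,\s(u))\to0,\]
and likewise for $N'$. In any fixed degree, $Q(u)$ vanishes when $u$ is sufficiently negative.

Let $\ab=(0,2,3,1,1)$, so that $\ab\cdot\s(u)=\frac{11}2$. Since $x(h)\leq2$, (F4) gives $\ab\cdot\tb\leq\frac92$ on $\supp(N)$. By Lemma \ref{lem:support}, every $HFL^-(N,\s(u))$ vanishes. So every $Q(u)$ is acyclic.

Since $x(h')\geq4$, there is a point $\tb\in\supp(N')$ with $\ab\cdot\tb\geq\frac{11}2$ and $HFL^-(N',\tb)\neq0$. The first four inequalities of Lemma \ref{lem:bounds} add up to $\ab\cdot\tb\leq\frac{11}2$. They are therefore all equalities, and $\tb$ is one of the points $\s(u)$. So $Q'(u)$ fails to be acyclic for some $u$, which we now fix. The links $N$ and $N'$ have the same $H$-function. By Proposition \ref{prop:cube}, both cubes at $\s(u)$ are exceptional, and $H_*(Q'(u))$ has dimension $2$.

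It remains to find $u$. Consider a point with $s_b=1$ and $s_c=\frac12$. By Lemma \ref{lem:bounds}, we may apply Lemma \ref{lem:stable}(1) with $i=b$ and $j=c$. So raising $s_b$ to $\infty$ does not change $H_N$. This takes us to the link $N\setminus b$, at a point whose $c$ coordinate is $1$. By Lemma \ref{lem:bounds} again, that coordinate can also be raised to $\infty$, as can any $K_i$ coordinate equal to $1$. Using (F1) and (F3), we get
\[H_N(\s(u))=H_{\mathrm{unknot}}(u+\tfrac12),\qquad H_N(\s(u)-e_{K_1})=H_{J\sqcup K_1}(u+\tfrac12,0)=H_{T(2,3)}(u+\tfrac12).\]
These two numbers differ, since the cube is exceptional. But the $H$-functions of the unknot and the trefoil differ only at $0$. Hence $u=-\frac12$ and $H_N(\s(u))=0$.
\end{proof}

\section{Proof of the main Theorems}\label{sec:proof}

We turn to the link $\cL$ of Example \ref{ex:main}. Before the twist $\Omega$ along $c$ is inserted, $B$ is the $(2,3)$-cable of the knot $J\subset M_0$, and $K_1,K_2$ are the curves of Section \ref{sec:five}. The circle $c$ surrounds one ribbon entirely and passes between the two strands of the other.

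Performing $+1$ surgery on $k$ of the curves $K_1,K_2$ changes $J$ to $T(2,2k-1)$. It preserves the cabling slope, because the linking numbers vanish. So it changes $B$ to the closure $B_k$ of
\[\rho^{2k-1}\sigma_1^{5-4k}\,\Omega.\]

\begin{lem}\label{lem:LL}
$\cL$ and $\cL'$ are non-split $L$-space links with the same Alexander data. Also $B_0=T(2,7)$ and $B_1=T(3,5)$.
\end{lem}
\begin{proof}
For $k=0,1$ the generator $\sigma_3$ occurs once, so we can destabilize. Put $\delta=\sigma_1\sigma_2\sigma_1$, so that $\Omega=\delta^2$. We obtain the $3$-braids $\delta^{-1}\sigma_1^5\delta^2$ and $\delta\sigma_1\Omega=(\sigma_2\sigma_1)^5$, whose closures are $T(2,7)$ and $T(3,5)$. The knot $B_2$ is the closure of $\rho^3\sigma_1^{-1}\sigma_2\sigma_1^2\sigma_2$. This is the $L$-space knot $o9\_30634$, the first member of the family of Baker and Kegel \cite{BK}.

A further $+1$ surgery on $c$ removes $\Omega$ and leaves the $(2,3)$-cable of $T(2,2k-1)$. For $k\leq2$ this is an $L$-space knot \cite{Hedden}. The curves $c,K_1,K_2$ form an unlink. So Lemma \ref{lem:Lspace} applies, with framing $1$ on these three curves and a large framing on $B$. The link is non-split, because $c$ links $B$ and surgery on either $K_i$ changes the knot type of $B$.

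The disc $D_2$ cuts $J$ into two arcs, one for each ribbon at the level of $c$. Tube $D_2$ around the cable along the arc whose ribbon is entirely surrounded by $c$. The result is a punctured torus in the exterior, bounded by $K_2$. Now apply Lemma \ref{lem:reverse}.
\end{proof}

Let $N^+$ be the six component link obtained from $N$ by adding a parallel copy $J^+$ of $J$, with $\lk(J,J^+)=6$.

\begin{lem}\label{lem:twobands}
$\cL$ is obtained from $N^+$ by two oriented band moves, which join $J$, $J^+$ and $b$ into $B$.
\end{lem}
\begin{proof}
Undo the twist along $c$. This lowers $\lk(J,J^+)$ to $2$, and $J\sqcup J^+\sqcup b$ becomes the closure of the $5$-braid
\[\rho^{-1}\rho^{-1}\rho\,\sigma_1^6\cdot\sigma_4\sigma_3^2\sigma_4\]
with axis $c$. The first band changes $\sigma_1^6$ to $\sigma_1^7$.

Place $c$ at the end of the word. The second band replaces the fourth and fifth strands there by a cap and a cup, on opposite sides of the disc of $c$. It is an oriented band move, because $b$ is oriented against the braid. The full twist $\sigma_3^2\cdot\sigma_4\sigma_3^2\sigma_4$ on the last three strands is undone by an isotopy once two of them are capped. So we may replace $\sigma_4\sigma_3^2\sigma_4$ by $\sigma_3^{-2}$. The fifth strand now has no crossings, and simply closes up the fourth strand outside $c$.

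We have reached the closure of $\rho^{-1}\rho^{-1}\rho\,\sigma_1^7\sigma_3^{-2}$, with $c$ around the first three strands. Slide the twist $\sigma_3^{-2}$ backwards along its ribbon. After three ribbon crossings it reaches the start of the word as $\sigma_1^{-2}$. It then passes through $c$ and changes $\sigma_1^7$ to $\sigma_1^5$. Restoring the twist along $c$ gives $\cL$.
\end{proof}

\begin{prop}\label{prop:target}
Let $\s^*=(\frac92,\frac32,1,1)$. Then $H_\cL(\s^*)=0$, the cube of $\cL$ at $\s^*$ is exceptional, and
\[HFL^-(\cL,\s^*)=0,\qquad HFL^-(\cL',\s^*)\cong\F_{(0)}\oplus\F_{(1)}.\]
\end{prop}
\begin{proof}
\emph{Step 1: from $N$ to $N^+$.} List the coordinates of $N^+$ in the order $J,J^+,b,c,K_1,K_2$, and put
\[\s^+=(\tfrac52,\tfrac52,-\tfrac12,\tfrac32,1,1).\]
The components $J$ and $J^+$ cobound an annulus, so $t_{J^+}-t_J\leq1$ on $\supp(N^+)$ by (F4). Thus $t_{J^+}>\frac52$ implies $t_J\geq\frac52$. The sub-link $N^+\setminus J$ is a copy of $N$. By Lemma \ref{lem:bounds}, its support satisfies $t_{J^+}\leq\frac92<\frac52+\frac62$.

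By Lemma \ref{lem:stable}(2), for every $S\subset I$ we may raise the $J^+$ coordinate of $\s^+-e_S$ to $\infty$ without changing homology. Now $J^+$ has linking numbers $6,-3,2,0,0$ with $J,b,c,K_1,K_2$, so (F1) takes $\s^+$ to $\s_0$. The complexes $A^-_{\s^+-e_S}(N^+)$ therefore form a basic cube $C$ which is quasi-isomorphic to $C(N,\s_0,I)$. In the same way, $(N^+)'$ gives a cube $C'$ which is quasi-isomorphic to $C(N',\s_0,I)$.

\emph{Step 2: from $N^+$ to $\cL$.} Let $C^*$ be the cube of $\cL$ at $\s^*$, and match its index $B$ with the index $b$ of $C$. We have $\frac52+\frac52-\frac12=\frac92$. So Lemmas \ref{lem:band} and \ref{lem:twobands} give a quasi-isomorphism $f:CF^-(N^+)\to CF^-(\cL)$ with $f(C_S)\subset C^*_S$ for all $S$.

Since $H_N(\s_0)=0$, the homology of $C_\emptyset$ is all of $\F[U]$. The same then holds for $C^*_\emptyset$. Hence $H_\cL(\s^*)=0$, and $f:C_\emptyset\to C^*_\emptyset$ is a quasi-isomorphism. The same two bands give such a map from $C'$ to the cube of $\cL'$.

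\emph{Step 3: the edges at $\s^*$.} Raising coordinates to $\infty$ can only decrease $H_\cL$. The knots $B_0$ and $B_1$ have genus $3$ and $4$, and $c$ is unknotted. By (F1), (F2) and (F3),
\begin{align*}
H_\cL(\s^*-e_B)&\geq H_{B_0}(2)\geq1,\\
H_\cL(\s^*-e_c)&\geq H_{\mathrm{unknot}}(-1)=1,\\
H_\cL(\s^*-e_{K_i})&\geq H_{B\sqcup K_i}(3,0)=H_{B_1}(3)\geq1.
\end{align*}
So the function $r^*$ of $C^*$ equals $1$ on every singleton.

By Proposition \ref{prop:source}, the cube $C$ is exceptional and $\overline{C}$ is acyclic. By Lemma \ref{lem:compare}(1), the cube $C^*$ is exceptional. So is the cube of $\cL'$, since $H_{\cL'}=H_\cL$. Lemma \ref{lem:compare}(2) now identifies $HFL^-(\cL,\s^*)$ with $H_*(\overline{C})=0$, and $HFL^-(\cL',\s^*)$ with $H_*(\overline{C'})\cong\F_{(0)}\oplus\F_{(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $l\geq5$, take $N_l$ and $N_l'$, with $\ab$ as in the proof of Theorem \ref{thm:norm}. By (F4), the maximum of $\ab\cdot\s$ is larger on $\supp(N_l')$ than on $\supp(N_l)$. Lemma \ref{lem:support} gives a point $\s$ at which $HFL^-$ and $\HFLh$ are both nonzero for $N_l'$ and both zero for $N_l$.

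For $l=4$, take $\cL$ and $\cL'$. By Lemma \ref{lem:LL} and Proposition \ref{prop:target}, only the claim about $\HFLh$ remains. The curve $c$ bounds a disc which $B$ meets three times, and each $K_i$ bounds a punctured torus as in the proof of Lemma \ref{lem:LL}. So the supports of both links satisfy $t_c\leq\frac32$ and $t_{K_i}\leq1$. Therefore $HFL^-(\s^*+e_S)=0$ unless $S\subset\{B\}$.

The hat complex is the quotient of the free complex $\bigoplus_\s CFL^-(\s)$ by the variables $U_i$. For each of the two links, we thus have an exact triangle
\[\cdots\longrightarrow HFL^-(\s^*+e_B)\xrightarrow{\;U_B\;}HFL^-(\s^*)\longrightarrow\HFLh(\s^*)\longrightarrow\cdots.\]
The cube at $\s^*+e_B$ has $d=0$ and $r(\{B\})=0$. It is not exceptional, so the first term is the same for $\cL$ and $\cL'$. By the estimates in Step 3, its complex $\Sigma_0$ contains neither the vertex $c$ nor the edges $\{B,K_i\}$. So $\Sigma_0$ is a forest, and by Lemma \ref{lem:ss} the first term is supported in degrees at most $1$. As $U_B$ has degree $-2$, it vanishes in both triangles. Hence $\dim\HFLh(\cL',\s^*)=\dim\HFLh(\cL,\s^*)+2$.

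The last sentence of the theorem follows by combining these examples with Theorem \ref{thm:known}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
The first two assertions follow from (F2) and Proposition \ref{prop:cube}. The last is Proposition \ref{prop:target}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ss}]
Take $L$, $L'$ and $\s$ as in Theorem \ref{thm:main}. The $E^2$ page depends only on the $H$-function, so it is the same for $L$ and $L'$. It is nonzero because $HFL^-(L',\s)\neq0$, while for $L$ the spectral sequence converges to zero. Finally, the full link Floer complex determines $HFL^-$, so the full complexes of $L$ and $L'$ are not homotopy equivalent.
\end{proof}

\end{document}
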